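\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\spair}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\coef}{c^{\vec t,\sigma}_{\vec h}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tut}{Tut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lc}{lc}
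\DeclareMathOperator{\Hs}{Hs}
\allowdisplaybreaks

\begin{document}

\title[Euler's decomposition formula for any number of factors]
{Euler's decomposition formula for any number of factors, its $q$-analogue,
and the limits of closed formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xie wrote the shuffle product of two multiple polylogarithms with positive
indices in terms of products of binomial coefficients. We give one explicit formula
for any number of factors, arbitrary integer indices and the $q$-shuffle product.
For positive indices we then determine exactly which coefficients have a closed form,
by expressing the ranks of their recurrence systems through Tutte polynomials.
Finally we prove that the number of summations in our formula is optimal up to a
constant factor, already for three ordinary factors or two $q$-deformed ones.
\medskip

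\noindent
MSC classes: 11M32, 17B38, 33C70, 05A19.
\smallskip

\noindent
Keywords: Euler's decomposition formula, multiple $q$-zeta values, multiple
polylogarithms, Rota-Baxter algebra, hypergeometric sums.
\end{abstract}

\maketitle

\section{Introduction}

For integers $r,s\geq2$, Euler found that
\begin{equation}\label{eq:euler}
\zeta(r)\zeta(s)=\sum_{\substack{t_1\ge2,\ t_2\geq1\\ t_1+t_2=r+s}}
\left[\binom{t_1-1}{r-1}+\binom{t_1-1}{s-1}\right]\zeta(t_1,t_2).
\end{equation}
This is the first case of the shuffle relation for multiple zeta values (MZVs).
Guo and Xie \cite[Theorem 2.1]{GX} extended it to two factors of any depth, with
positive indices. In their formula, each way of interleaving the two factors
contributes a product of binomial coefficients. They proposed extending their
framework to multiple $q$-zeta values. The present paper makes this extension,
removes the restrictions to two factors and to positive indices, and determines
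how simple the resulting coefficients can be.

Each of these directions has been studied before. Li and Qin \cite{LQ} gave a
combinatorial proof of the Guo--Xie formula. Following Eie and his coauthors, they
also treated any number of factors of the special form $\zeta(r,1,\dots,1)$.
For $q$-analogues of Eq.~\eqref{eq:euler} see Bradley \cite{Br} and Castillo Medina,
Ebrahimi-Fard and Manchon \cite{CEM1}. In \cite{CEM2} a $q$-shuffle product is defined
recursively for all integer indices, and a combinatorial description of it is asked for.
Guo, Hu, Xiang and Zhang \cite{GHXZ} extended the ordinary shuffle product to integer
indices, again recursively. Kitamura \cite{Ki} recently gave an explicit formula for
any number of polylogarithms of depth one at integer indices. At complex indices,
Komiyama and Shinohara \cite{KS} obtain infinite expansions by an inductive procedure.
We are concerned with finite expansions and consider integer indices only.

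Our Theorem~\ref{thm:main} is an explicit formula for any number of factors, of any
depths, with any integer indices, in a commutative Rota-Baxter algebra. It gives product
formulas for multiple $q$-zeta values and multiple polylogarithms at all integer indices.
The coefficient of a term of depth $N$ is an $N$-fold sum of products of binomial
coefficients.

No such inner sum occurs in \cite{GX}, so one would like to remove it. A first warning
is that the word $x_0^mx_ax_0^mx_bx_0^mx_cx_d$ occurs in
$(x_ax_0^mx_d)\sha(x_0^mx_b)\sha(x_0^mx_c)$ with coefficient
\begin{equation}\label{eq:apery}
\sum_{i=0}^m\binom mi^2\binom{m+i}{i},
\end{equation}
the Ap\'ery number for $\zeta(2)$. We settle the question for all positive indices
(Theorems~\ref{thm:rank} and \ref{thm:closed}). The shuffle product has a closed formula
exactly when there are two factors or all factors have depth one. The $q$-shuffle product
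has one exactly when there are two factors and one of them has depth one.
Moreover, a bounded number of inner summations does not suffice. For three ordinary
factors, or two $q$-deformed ones, there are coefficients in depth $N$ for which every
hypergeometric formula, however long its summands, needs at least $(N-8)/12$ summations
(Theorem~\ref{thm:lower}). We do not know the best constant in this bound.

Section~\ref{sec:main} contains the statements, applications and examples. The lemmas are
collected in Section~\ref{sec:lem}, and the theorems are proved in Section~\ref{sec:proof}.
The appendix shows that, for two factors and the product of \cite{GHXZ}, the closed form
of Guo and Xie persists at all integer indices.

\section{Main results, applications and examples}\label{sec:main}

\subsection{The Rota-Baxter framework}\label{ss:frame}

Write $[N]=\{1,\dots,N\}$, and $|\vec t\,|$ for the sum of the entries of $\vec t$.
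We set $\binom xm=x(x-1)\cdots(x-m+1)/m!$ for $m\geq0$ and $\binom xm=0$ for $m<0$.

Let $\cA$ be a commutative algebra, possibly without unit, over a commutative ring.
Let $P$ be a {\bf Rota-Baxter operator of weight $\lambda$} on $\cA$, that is, a linear map with
\begin{equation}\label{eq:rb}
P(f)P(g)=P\big(fP(g)+P(f)g+\lambda fg\big).
\end{equation}
For $\vec r\in\ZZ^k$ and $\vec a\in\cA^k$ define the {\bf bracket}
\[
\spair{\vec r}{\vec a}=P^{r_1}\big(a_1P^{r_2}(a_2\cdots P^{r_k}(a_k)\cdots)\big),
\]
where $P$ must be bijective if some $r_i$ is negative. In the free commutative
Rota-Baxter algebra \cite{GK}, a bracket with positive indices and monomial entries is the
word $x_0^{r_1-1}x_{a_1}\cdots x_0^{r_k-1}x_{a_k}$. These words are linearly independent,
and for $\lambda=0$ they multiply by the shuffle product. This is the setting of
\cite[Theorem 2.1]{GX}.

Fix $n\geq2$ brackets $\spair{\vec r_j}{\vec a_j}$ of depths $k_j\geq1$. Put
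$E=\{(j,i)\mid j\in[n],\ i\in[k_j]\}$ and $M=|E|$. We call $e=(j,i)$ the $i$th {\bf letter}
of the $j$th {\bf word}, and write $h_e$ and $a_e$ for the $i$th entries of $\vec r_j$ and
$\vec a_j$. A {\bf quasi-shuffle} of length $N$ is a surjection $\sigma:E\to[N]$ that is
strictly increasing on each word. It is a {\bf shuffle} if $N=M$. We say that position $i$
{\bf carries} the letters in $\sigma^{-1}(i)$, and call it {\bf single} if there is only one.
With $\sigma(j,0)=0$, define
\[
I_{(j,i)}=\{p\mid \sigma(j,i-1)<p\leq\sigma(j,i)\},\qquad
E_p=\{e\mid p\in I_e\},\qquad a^\sigma_p=\prod_{\sigma(e)=p}a_e .
\]

\subsection{Statement of the results}

For integers $t,h,y$ put
\[
\mathsf A(t,y)=\begin{cases}\binom{-y}{t-y},&t\geq1,\\[3pt] -\binom{-y}{t-y},&t\leq0,\end{cases}
\qquad
\mathsf B(h,y)=\begin{cases}\binom{y-1}{h-1},&h\geq1,\\[3pt] -\binom{y-1}{y-h},&h\leq0.\end{cases}
\]
Given $\sigma$, let $J$ be the union of the intervals $I_e$ with $h_e\leq0$. Let
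$Z_\sigma$ be the set of $\vec t\in\ZZ^N$ with $t_i\leq0$ for $i\in J$ and $t_i\geq1$ for
$i\notin J$. For $\vec t\in Z_\sigma$ define
\begin{equation}\label{eq:coef}
\coef=\sum_{\vec y\in\ZZ^N}\ \prod_{i=1}^N\mathsf A(t_i,y_i)\prod_{e\in E}\mathsf B\big(h_e,y(I_e)\big),
\qquad y(I)=\sum_{i\in I}y_i .
\end{equation}
A nonzero summand has $1\leq y_i\leq t_i$ for $i\notin J$, and $h_e\leq y_i\leq t_i$ whenever
$h_e\leq0$ and $i\in I_e$. So the sum is finite.

\begin{theorem}\label{thm:main}
Suppose either that all $h_e$ are positive, or that $P$ and $\lambda$ are invertible and
the $h_e$ are arbitrary integers. Then
\begin{equation}\label{eq:main}
\prod_{j=1}^n\spair{\vec r_j}{\vec a_j}
=\sum_{\sigma}\sum_{\vec t\in Z_\sigma}\lambda^{|\vec h|-|\vec t\,|}\,\coef\,
\spair{\vec t}{\vec a^{\,\sigma}},
\end{equation}
where $\sigma$ runs over all quasi-shuffles. Only finitely many $\coef$ are nonzero. If all
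$h_e$ are positive, then $\coef=0$ unless $|\vec h|-|\vec t\,|\geq M-N$.
\end{theorem}

For positive indices and $\lambda=0$, only shuffles and vectors with $|\vec t\,|=|\vec h|$
contribute. If also $n=2$, linear independence of words shows that $\coef$ is the
product of binomial coefficients in \cite[Theorem 2.1]{GX}.

In the rest of this subsection all indices are positive. Let $c_1^\sigma$ be the function
$(\vec h,\vec t\,)\mapsto\coef$ on the positive points of the lattice
$\Lambda_1=\ZZ^E\times\ZZ^N$. For a shuffle $\sigma$, let $c_0^\sigma$ be its restriction to
$\Lambda_0=\{|\vec h|=|\vec t\,|\}$. These are the structure constants of the free algebra
for $\lambda\neq0$ and $\lambda=0$, so they do not depend on how the product formula is written.

Let $\Lambda\cong\ZZ^m$ be a lattice. As in Wilf and Zeilberger \cite{WZ}, but allowing arbitrary
polyhedral boundaries, a {\bf hypergeometric term} is a function of
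$\omega=(v,u)\in\Lambda\times\ZZ^d$ of the form
\begin{equation}\label{eq:term}
F(\omega)=\begin{cases}R(\omega)\,w^{\omega}\prod_a\big(\ell_a(\omega)!\big)^{\nu_a}
&\text{if all }\ell_a(\omega)\geq0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here $R$ is a complex polynomial, $w\in(\CC^\times)^{m+d}$, the $\ell_a$ are finitely many affine
functions with integer coefficients, and the $\nu_a$ are integers, possibly zero. We require
that for each $v$ only finitely many $u$ satisfy the inequalities. A {\bf $d$-fold formula} is a
finite sum of expressions $\sum_{u\in\ZZ^d}F(v,u)$. A function is {\bf closed} if it is given by
a $0$-fold formula. Thus the Guo--Xie coefficients are closed, and Eq.~\eqref{eq:coef} is an
$N$-fold formula.

A {\bf cone} will be a nonempty open convex cone $C\subset\Lambda\otimes\RR$. A statement holds
{\bf deep in $C$} if it holds at all lattice points of $v_0+C$ for some $v_0\in C$. The {\bf rank}
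of $f$ on $C$ is the largest number of shifts $f(v+s)$, $s\in\Lambda$, that satisfy no
nontrivial linear relation with polynomial coefficients deep in $C$.

Call $\sigma$ {\bf reduced} unless position $N$ is single and its letter $e$ has $I_e=\{N\}$.
Such a letter only contributes a factor $\delta_{h_e,t_N}$ (Lemma~\ref{lem:gen}), so it is enough
to study reduced $\sigma$. Let $G_\sigma$ be the multigraph on $\{0,\dots,N\}$ with an edge from
$\sigma(j,i-1)$ to $\sigma(j,i)$ for each letter $(j,i)$. Let $\Gamma_\sigma$ be $G_\sigma$ with
$N$ additional edges $\{i-1,i\}$. For quasi-shuffles, write $\tau\preceq\sigma$ if
$\tau=\pi\circ\sigma$ with $\pi$ weakly increasing. Let $\Tut(G;x,y)$ be the Tutte polynomial,
and let $\beta(G)$ be Crapo's invariant \cite{Cr}, the coefficient of $x^1y^0$ in it.

\begin{theorem}\label{thm:rank}
Let $\sigma$ be reduced. For $c_1^\sigma$, and for $c_0^\sigma$ if $\sigma$ is a shuffle, there is
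a cone deep in which the function is positive. On each of its subcones the rank is, respectively,
\[
\rho_1(\sigma)=\sum_{\tau\preceq\sigma}\Tut(G_\tau;0,1),\qquad \rho_0(\sigma)=\beta(\Gamma_\sigma).
\]
The function is not closed if this rank is greater than one.
\end{theorem}

For $n=2$, put $\mu=\min\{\sigma(1,k_1),\sigma(2,k_2)\}$. A {\bf switch} is a pair
$\{i,i+1\}\subset[\mu-1]$ of single positions that carry letters of different words.

\begin{theorem}\label{thm:closed}
\begin{enumerate}
\item For a reduced shuffle $\sigma$, the function $c_0^\sigma$ is closed if and only if $\sigma$
begins by listing $n-2$ of the words in full, one after another.
\item For a reduced quasi-shuffle $\sigma$, the function $c_1^\sigma$ is closed if and only if
$n=2$ and $\sigma$ has no switch.
\item Fix the depths. All $c_0^\sigma$ are closed if and only if $n=2$ or $k_1=\dots=k_n=1$.
All $c_1^\sigma$ are closed if and only if $n=2$ and $\min(k_1,k_2)=1$. When the condition fails,
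the sum of the functions over all shuffles is not closed either.
\end{enumerate}
\end{theorem}

The last assertion covers the shuffle algebra of MZVs, in which all the $a_e$ are equal.

\begin{theorem}\label{thm:lower}
Let $\sigma$ be the shuffle of length $N$ that takes its letters from the $n$ words in cyclic order.
If $n=3$ and $c_0^\sigma$ has a $d$-fold formula, or if $n=2$ and $c_1^\sigma$ has a $d$-fold
formula, then $d\geq(N-8)/12$.
\end{theorem}

\subsection{Applications}

Let $\langle m\rangle$, $m\geq1$, be nonzero elements of a field, with
$\langle m+m'\rangle=\langle m\rangle+\langle m'\rangle+\lambda\langle m\rangle\langle m'\rangle$.
Let $\cA$ consist of the power series without constant term in variables $w_e$, and let $P$ divide
the part of degree $m$ by $\langle m\rangle$. Then $P$ is bijective and satisfies Eq.~\eqref{eq:rb}.
For $a_i=w_i/(1-w_i)$ we have
\begin{equation}\label{eq:series}
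\spair{\vec r}{\vec a}=\sum_{m_1>\dots>m_k>0}
\frac{w_1^{m_1-m_2}\cdots w_{k-1}^{m_{k-1}-m_k}w_k^{m_k}}{\langle m_1\rangle^{r_1}\cdots\langle m_k\rangle^{r_k}}.
\end{equation}
The bracket $\spair{\vec t}{\vec a^{\,\sigma}}$ is the series of this form with index
$\vec t^{\,\sigma}$ and variables $\vec w^{\,\sigma}$. Here $\vec t^{\,\sigma}$ is obtained by
inserting $|\sigma^{-1}(i)|-1$ zeros after each $t_i$, and $\vec w^{\,\sigma}$ lists the $w_e$ by
increasing $\sigma(e)$, with ties in any order.

\subsubsection{Multiple $q$-zeta values}
Let $0<q<1$ and $[m]_q=(1-q^m)/(1-q)$. The series
\[
\mathfrak z_q(\vec r\,)=\sum_{m_1>\dots>m_k>0}\frac{q^{m_1}}{[m_1]_q^{r_1}\cdots[m_k]_q^{r_k}}
\]
of Ohno, Okuda and Zudilin, studied in \cite{CEM1,CEM2}, converge for all $\vec r\in\ZZ^k$.
Taking $\langle m\rangle=[m]_q$ and $\lambda=q-1$, and evaluating at $w_e=q$, gives the following.

\begin{coro}
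For all integer vectors $\vec r_1,\dots,\vec r_n$,
\[
\mathfrak z_q(\vec r_1)\cdots\mathfrak z_q(\vec r_n)
=\sum_\sigma\sum_{\vec t\in Z_\sigma}(q-1)^{|\vec h|-|\vec t\,|}\,\coef\;\mathfrak z_q(\vec t^{\,\sigma}).
\]
\end{coro}

The choice $\langle m\rangle=q^{-m}[m]_q$, $\lambda=1-q$, $w_e=1$ gives the corresponding formula
for the Schlesinger--Zudilin values, for nonnegative indices with positive first entries.

\subsubsection{Multiple polylogarithms}
Let $\Li_{\vec r}(\vec w)$ be the series \eqref{eq:series} with $\langle m\rangle=m$. Define
$b_\nu(t)\in\QQ$ by $(x/(e^x-1))^t=\sum_{\nu\geq0}b_\nu(t)x^\nu$. The next formula solves in all
depths the problem solved in depth one in \cite{Ki}.

\begin{coro}
For all integer vectors $\vec r_1,\dots,\vec r_n$ and $|w_e|<1$,
\[
\prod_{j=1}^n\Li_{\vec r_j}(\vec w_j)=\sum_\sigma\sum_{\vec t\in Z_\sigma}\coef
\sum_{\substack{\vec\nu\in\ZZ_{\geq0}^N\\ |\vec\nu|=|\vec t\,|-|\vec h|}}
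\Big(\prod_{i=1}^Nb_{\nu_i}(t_i)\Big)\Li_{(\vec t-\vec\nu)^\sigma}(\vec w^{\,\sigma}).
\]
\end{coro}

\begin{proof}
Work over $\QQ((\lambda))$ with $\langle m\rangle=(e^{\lambda m}-1)/\lambda$, so that
$\langle m\rangle^{-t}=\sum_\nu b_\nu(t)\lambda^\nu m^{\nu-t}$. In Eq.~\eqref{eq:main}, take the
constant term in $\lambda$ of the coefficient of each monomial in the $w_e$.
\end{proof}

\subsection{Examples}\label{ss:ex}
These computations use Eq.~\eqref{eq:gen} below.

\subsubsection{One factor of depth one}
Take two words with positive indices $(r)$ and $(s_1,\dots,s_k)$, and let the letter of the first
word be at position $p$. Write $S_i,T_i$ for the partial sums of $\vec s,\vec t$, and put
$\Pi_i=\prod_{j\leq i}\binom{t_j-1}{s_j-1}$. The variables of the second word can be extracted by
\[
[y^{s-1}]\,(x+y+xy)^{t-1}=\tbinom{t-1}{s-1}x^{t-s}(1+x)^{s-1}.
\]
Taking then the coefficient of $x^{r-1}$ gives
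\begin{equation}\label{eq:depthone}
\coef=\begin{cases}
\Pi_p\binom{S_p-1}{T_p-r}\prod_{i=p+1}^k\delta_{t_i,s_i}&\text{if $p$ is not single},\\[5pt]
\Pi_k\binom{S_k}{T_{k+1}-r}&\text{if }p=k+1,\\[5pt]
\Pi_{p-1}\sum_{u}\binom{t_p-1}{u-1}\binom{S_{p-1}+u-1}{T_p-r}\prod_{i=p+1}^k\delta_{t_{i+1},s_i}&\text{otherwise},
\end{cases}
\end{equation}
where $u$ takes the two values $s_p-t_{p+1}$ and $s_p-t_{p+1}+1$. This is a closed formula.

\subsubsection{The first coefficient that is not closed}
Put
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\alpha',p,p',p'')=[x^{\alpha}y^{\alpha'}]\,(1+x)^p(1+y)^{p'}(1+x+y)^{p''}.
\end{equation}
The coefficient considered in the Introduction is that of $(xyz)^m$ in $(x+z)^m(x+y+z)^m(y+z)^m$.
It equals $\Phi(m,m,m,m,m)$, and expanding $(x+(1+y))^m$ gives Eq.~\eqref{eq:apery}.

\section{Preparatory lemmas}\label{sec:lem}

We begin with a generating function. In weight zero it is the familiar description of the shuffle
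product by generating series; compare \cite{IKZ}.

\begin{lemma}\label{lem:gen}
Let all indices be positive. Put $Y_i=\prod_{e\in E_i}(1+x_e)-1$ and $Y_i^0=\sum_{e\in E_i}x_e$. Then
\begin{equation}\label{eq:gen}
\coef=\Big[\prod_ex_e^{h_e-1}\Big]\ \prod_{i=1}^NY_i^{t_i-1}\prod_e(1+x_e)^{|I_e|-1}.
\end{equation}
Hence $\coef\geq0$, and $\coef=0$ unless $|\vec h|-|\vec t\,|\geq M-N$. For a shuffle,
\begin{equation}\label{eq:gen0}
c_0^\sigma=\Big[\prod_ex_e^{h_e-1}\Big]\ \prod_{i=1}^N(Y_i^0)^{t_i-1}.
\end{equation}
If $\sigma$ is not reduced and $\sigma(e)=N$, then $\coef$ is $\delta_{h_e,t_N}$ times the coefficient
obtained by deleting $e$ and position $N$.
\end{lemma}

\begin{proof}
We have $\mathsf B(h,y)=[x^{h-1}](1+x)^{y-1}$ and $\mathsf A(t,y)=(-1)^{t-y}\binom{t-1}{y-1}$. Also
\[
\prod_e(1+x_e)^{y(I_e)-1}=\prod_i(1+Y_i)^{y_i-1}\prod_e(1+x_e)^{|I_e|-1}.
\]
Summing over $\vec y$ by the binomial theorem gives Eq.~\eqref{eq:gen}. The part of lowest degree of
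the polynomial there is $\prod_i(Y_i^0)^{t_i-1}$, of degree $|\vec t\,|-N$. In the last assertion,
$Y_N=x_e$ and $x_e$ occurs in no other factor.
\end{proof}

Next consider the $\QQ[[X_e\mid e\in E]]$-algebra $\cA_0$ with basis $a_S$, $\emptyset\neq S\subset E$,
in which $a_Sa_{S'}$ is $a_{S\cup S'}$ for disjoint $S,S'$ and is zero otherwise. Put
$X_S=\prod_{e\in S}X_e$ and $P(a_S)=(1-X_S)^{-1}a_S$. Then $P$ is bijective and satisfies
Eq.~\eqref{eq:rb} with $\lambda=-1$.

\begin{lemma}\label{lem:model}
It suffices to prove Theorem~\ref{thm:main} for $\cA_0$, with $a_e=a_{\{e\}}$.
\end{lemma}

\begin{proof}
If $D=P^{-1}$ exists, Eq.~\eqref{eq:rb} gives
\[
D(f)P(g)=D(fP(g))-fg-\lambda D(f)g,\qquad \lambda D(f)D(g)=D(fg)-D(f)g-fD(g).
\]
By induction on $|r|+|s|$, these two identities and Eq.~\eqref{eq:rb} write $P^r(f)P^s(g)$ as a
combination of terms $P^t(fP^{s'}(g))$ and $P^t(P^{r'}(f)g)$. Call a bracket {\bf normal} if its
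entries are the products of the $a_e$ over the blocks of an ordered partition of $E$, and $t_i\neq0$
for $i\geq2$. An index $t_i=0$ with $i\geq 2$ is removed by multiplying two adjacent entries. By
induction on the number of letters, the left side of Eq.~\eqref{eq:main} is therefore a finite
combination of normal brackets. All three identities are homogeneous when $P$ and $\lambda$ have degree
one. So the coefficient of a normal bracket with index $\vec t$ is $\lambda^{|\vec h|-|\vec t\,|}$ times
an integer independent of $\cA,P,\lambda$. For positive indices only Eq.~\eqref{eq:rb} is used, and no
inverse of $P$ or $\lambda$ appears. The right side of Eq.~\eqref{eq:main} has the same shape, by
Lemma~\ref{lem:gen} in the positive case.

It remains to see that normal brackets are linearly independent over $\QQ$ in $\cA_0$. They correspond
bijectively to the expressions $\prod_{S\in\mathcal C}(1-X_S)^{-t_S}a_E$, where $\mathcal C$ is a chain
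of nonempty subsets of $E$ and all $t_S\neq0$. Every monomial in the $X_e$ is uniquely a product of
positive powers of the $X_S$ over a chain. In a nontrivial relation, choose a chain $\mathcal C$ that is
maximal among those occurring, and retain only the monomials belonging to $\mathcal C$. This gives a
nontrivial relation among the products $\prod_{S\in\mathcal C}((1-X_S)^{-t_S}-1)$. That is impossible,
since the $X_S$, $S\in\mathcal C$, are algebraically independent and the functions $(1-X)^{-t}-1$,
$t\neq0$, are linearly independent.
\end{proof}

Let $\Lambda=\ZZ^m$ and $K=\CC(v_1,\dots,v_m)$. For a cone $C$, let $\cF_C$ be the space of {\bf germs}:
functions defined deep in $C$, modulo those $f$ such that $Rf=0$ deep in $C$ for some nonzero polynomial
$R$. It is a $K$-vector space on which $\Lambda$ acts by shifts. A {\bf difference submodule} is a
shift-stable $K$-subspace. The rank of $f$ is the dimension of the difference submodule that it generates.

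The next lemma rests on the Mellin transform theory of Loeser and Sabbah \cite{LS}. The simplicity in it
is a form of Kashiwara's equivalence; we include a direct proof.

\begin{lemma}\label{lem:simple}
Let $f_1,\dots,f_N$ be nonzero Laurent polynomials in $x_1,\dots,x_l$, and let
$X=\{x\in(\CC^\times)^l\mid f_1\cdots f_N\neq0\}$. For $\varphi\in\CC[X]$ and $v=(\vec h,\vec t\,)\in\ZZ^{l+N}$ put
\[
c(v)=\oint\varphi\prod_ex_e^{-h_e}\prod_if_i^{t_i}\,dx,
\]
the integral being over a torus $\{|x_e|=\text{\rm const}\}$ contained in $X$. On any cone, the germ of $c$
is zero or generates a simple difference module of dimension $|\chi(X)|$, where $\chi$ is the Euler
characteristic.
\end{lemma}

\begin{proof}
Put $\nabla_e=\partial_e-h_e/x_e+\sum_it_i\,\partial_ef_i/f_i$ and $\cH=K[X]/\sum_e\nabla_eK[X]$.
By \cite[Theorem 1.2]{MT}, $\dim_K\cH=|\chi(X)|$. Let the unit shifts in $h_e$ and $t_i$ act on $K[X]$
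by shifting the coefficients and multiplying by $x_e^{-1}$ and $f_i$, respectively. They commute with
the $\nabla_e$. Integration defines a map of difference modules $\cH\to\cF_C$ that sends $\varphi$ to $c$.
So it suffices to show that $\cH$ has no proper nonzero difference submodule.

Let $\cH'$ be a nonzero one, and let $W$ be its preimage in $\CC[X][\vec t\,]$. In $\cH$ we have
\begin{equation}\label{eq:ibp}
h_e\psi=\partial_e(x_e\psi)+x_e\psi\sum_it_i\,\partial_ef_i/f_i .
\end{equation}
Clearing denominators and eliminating the $h_e$ by this rule shows that $W\neq0$. The shifts in
$\vec h$ show that $W$ is stable under multiplication by Laurent polynomials in $x$. Combining a shift
in $t_i$ with multiplication by $f_i$, we see that $W$ is stable under the substitution $t_i\mapsto t_i-1$.
Repeated differences then give $W\cap\CC[X]\neq0$. This intersection is stable under all shifts, so it is
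an ideal of $\CC[X]$. By Eq.~\eqref{eq:ibp} it is stable under all $\partial_e$. It contains a nonzero
polynomial, and hence contains $1$. Thus $\cH'=\cH$.
\end{proof}

The last lemma extracts algebraic information from a $d$-fold formula. Part (1) is the passage from
recurrences to critical point equations, as in \cite{MT}. Part (2) is modeled on the Horn--Kapranov
parametrization \cite{Ka}. The Laurent series in it account for boundaries and cancellation in the sum.
Let $\overline K$ be an algebraic closure of $K$.

\begin{lemma}\label{lem:symbol}
Suppose that, deep in a cone $C$, the function $f$ is given by a $d$-fold formula and satisfies
$1\leq|f(v)|\leq e^{O(\|v\|)}$. Then there is a homomorphism $z:\Lambda\to\overline K^\times$ with the
following properties.
\begin{enumerate}
\item If $\sum_sR_s(v)f(v+s)=0$ deep in $C$, where the $R_s$ are finitely many homogeneous polynomials of the same
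degree, then $\sum_sR_sz(s)=0$.
\item There are $u_1,\dots,u_d\in\overline K((\eta))$ and a sublattice $\Lambda'\subset\Lambda$ of rank at
least $m-1$ such that each $z(s)$, $s\in\Lambda'$, is the lowest coefficient in $\eta$ of a product of
integer powers of nonzero elements of $\sum_i\CC v_i+\sum_j\CC u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: the choice of $z$.}
Let $K_0=\CC(v_2/v_1,\dots,v_m/v_1)$, $\vep=1/v_1$ and $\cO=K_0[\vep]_{(\vep)}$, the ring of rational
functions of degree at most zero. Shifts preserve $\cO$, act trivially on $\cO/\vep\cO=K_0$, and multiply
$\vep$ by an element of $1+\vep\cO$. The skew Laurent ring $\cD=\cO[\Lambda]$ of shift operators is left
Noetherian, and $\cD/\vep\cD$ is the commutative ring $K_0[\Lambda]$. For a finitely generated $\cD$-module
$\cN$, let $\supp\cN\subset\operatorname{Hom}(\Lambda,\overline K^\times)$ be the zero set of the
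annihilator of $\cN/\vep\cN$.

We claim that $\supp\cD f\neq\emptyset$, where $\cD f\subset\cF_C$. Otherwise $f\in\vep\cD f$. Then
$f(v)=\sum_sR_s(v)f(v+s)$ deep in $C$ and off a hypersurface, for finitely many rational functions $R_s$
of negative degree. Choose a lattice point $v_0\in C$ at which the top homogeneous parts of the
denominators, and of the equation of the hypersurface, are nonzero. For large integers $b$, the identity
holds with $R_s=O(1/b)$ on a ball about $bv_0$ of radius proportional to $b$. Iterating it
$\lfloor\gamma b\rfloor$ times, with $\gamma>0$ small, gives
$|f(bv_0)|\leq O(1/b)^{\lfloor\gamma b\rfloor}e^{O(b)}<1$. This contradiction proves the claim.
Choose $z\in\supp\cD f$. Property (1) follows on dividing the relation by a power of $v_1$.

\smallskip\noindent
{\bf Step 2: the modules attached to a term.}
Let $F$ be one of the terms \eqref{eq:term} in the formula, and let $F_0$ be $F$ with $R$ replaced by $1$.
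Let $L_a$ be the linear part of $\ell_a$, and put $\Delta=\sum_a\nu_aL_a$. For each $s\in\ZZ^{m+d}$ there
is an identity
\begin{equation}\label{eq:first}
Q_s(\omega)F_0(\omega+s)=w^sQ'_s(\omega)F_0(\omega)\qquad\text{for all }\omega\in\ZZ^{m+d}.
\end{equation}
Here $Q_s,Q_s'$ are products of factors $L_a+\text{const}$ with $L_a(s)\neq0$, and
$\deg Q_s'-\deg Q_s=\Delta(s)$. To obtain it, clear denominators in the quotient of factorials. Then multiply
both sides by all $\ell_a+j$ with $L_a(s)\neq0$ and $|j|\leq|L_a(s)|$. One of these extra factors vanishes
whenever just one of $\omega,\omega+s$ satisfies the inequalities.

Let $\cL$ consist of the nonzero $L_a$ and the coordinates $u_1,\dots,u_d$. For every subset $\cJ\subset\cL$
fix a basis of
\[
\Lambda_\cJ=\{s\in\ZZ^{m+d}\mid\Delta(s)=0,\ L(s)=0\text{ for all }L\in\cJ\}.
\]
We define finite dimensional subspaces of the polynomial ring $K_0[\vep u_1,\dots,\vep u_d]$. A product of
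subspaces means the span of the products of their elements. Put $U_L=K_0+K_0\vep L$. For
$Q=\prod(L+\text{const})$ put $\bar Q=\prod\vep L$ and $U_Q=\prod U_L$, so that
\begin{equation}\label{eq:Qbar}
\vep^{\deg Q}Q\in\bar Q+\vep\cO U_Q .
\end{equation}
Let $U$ be the product of all $U_L$, $L\in\cL$, and of the spaces $U_{Q_s}+U_{Q'_s}$ for all the chosen basis
vectors $s$. Write $U=(U_{Q_s}+U_{Q_s'})U'_s$, where $U_s'$ is the product of the other factors. The space
$U$ contains $1$ and all $\vep u_j$. Shifts preserve $\cO U$ and act trivially on it modulo $\vep\cO U$,
because this holds for each $U_L$.

Take the space of functions on $\Lambda\times\ZZ^d$ with finite support in $u$ for each $v$, and tensor it with
$K$ over $\CC[v]$. In this space let $\cM_b$ be the $\cO$-span of the functions $\varphi(\omega)F_0(\omega+s)$
with $\varphi\in U^b$ and $s\in\ZZ^{m+d}$. It is finitely generated over $\cO[\ZZ^{m+d}]$. The sum
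$\overline\cM=\bigoplus_{b\geq0}\cM_b/\vep\cM_b$ is a cyclic graded module, generated by $F_0$, over the
commutative ring $(\bigoplus_bU^b)\otimes_{K_0}K_0[\ZZ^{m+d}]$. Write $[s]$ for the shift by $s$. By
Eqs.~\eqref{eq:first} and \eqref{eq:Qbar}, for each chosen basis vector $s$ this module is killed by the
elements of degree one
\begin{equation}\label{eq:kill}
\varphi\bar Q_s\,[s]-w^s\varphi\bar Q'_s,\qquad\varphi\in U'_s .
\end{equation}

\smallskip\noindent
{\bf Step 3: passage through the summation.}
Extend $z$ to $\ZZ^{m+d}$ by making it trivial on $\ZZ^d$. We show that, for some term $F$, the point $z$ lies
in the support of $\cM_b/\vep\cM_b$ for infinitely many $b$.

Summation over $u$ maps $\cM_b$ onto a finitely generated $\cD$-submodule of $\cF_C$, and shifts of $u$ do not
change the sum. Let $\cN$ be the sum of these images over all terms. For large $b$ we have $R\in KU^b$ for each
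term, so $f\in K\cN$. Multiplying $\cN$ by a power of $\vep$ does not change its support, so we may assume
$f\in\cN$. The increasing chain of submodules $\cN\cap\vep^{-j}\cD f$ stabilizes. Hence
$\vep^{j+1}\cN\cap\cD f\subset\vep\cD f$ for some $j$. If $\Theta\in\cD$ maps $\cN$ into $\vep\cN$, then
$\Theta^{j+1}$ maps $\cN$ into $\vep^{j+1}\cN$, and so maps $\cD f$ into $\vep\cD f$. Therefore
$z\in\supp\cD f\subset\supp\cN$. Now $\cN/\vep\cN$ is a quotient of the direct sum of the $\cM_b/\vep\cM_b$ over
the terms, and $\ZZ^d$ acts trivially on it. As there are finitely many terms, the assertion follows.

\smallskip\noindent
{\bf Step 4: the parametrization.}
Fix such a term. By Nakayama's lemma, the fiber of $\overline\cM$ at $z$ is a graded quotient ring of
$\bigoplus_bU^b\otimes_{K_0}\overline K$ that is nonzero in infinitely many degrees. So the elements
\eqref{eq:kill}, with $[s]$ replaced by $z(s)$, have a common zero on
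$\operatorname{Proj}(\bigoplus_bU^b\otimes_{K_0}\overline K)$. This variety is the closure of affine $d$-space,
embedded by a basis of $U$. The common zero is therefore the limit at $\eta=0$ of a point
$u\in\overline K((\eta))^d$. Evaluate all polynomials at this $u$, and let $o$ be the least order in $\eta$ of an
element of $U$. Then the coefficient of $\eta^o$ in $\varphi(z(s)\bar Q_s-w^s\bar Q'_s)$ is zero for all
$\varphi\in U_s'$.

Let $\cJ$ be the set of $L\in\cL$ for which $L(v,u)$ has positive order, zero having infinite order. Let $s$ be a
chosen basis vector of $\Lambda_\cJ$. No factor of $\bar Q_s$ or $\bar Q_s'$ comes from $\cJ$. So $\bar Q_s$ has
least order in $U_{Q_s}$, and $\bar Q_s'$ has least order in $U_{Q_s'}$. Take $\varphi$ of least order in $U'_s$.
One of $\varphi\bar Q_s$ and $\varphi\bar Q'_s$ has order $o$. By the vanishing just obtained, both do, and
\[
z(s)=w^s\big(\bar Q'_s/\bar Q_s\big)\big|_{\eta=0}.
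\]
This has the form required in (2), and so do all values of $z$ on $\Lambda_\cJ$.

Let $\Lambda'$ be the projection of $\Lambda_\cJ$ to $\Lambda$. A nonzero linear form in $v$ alone has order zero,
so it is not a linear combination of forms in $\cJ$. Thus the common kernel of $\cJ$ in $\QQ^{m+d}$ projects onto
$\QQ^m$. The further condition $\Delta=0$ lowers the rank by at most one.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:model} we work in $\cA_0$, and we omit the common factor $a_E$. Write
$(1-X)^{-h}=\sum_{y\geq0}\kappa_h(y)X^y$. For $h\leq0$ the function $\kappa_h(y)=(-1)^y\binom{-h}{y}$ has finite
support. For $h\geq1$ it is the polynomial $\binom{y+h-1}{h-1}$, which we also use at negative $y$. For every
quasi-shuffle $\sigma$,
\begin{equation}\label{eq:expand}
\spair{\vec t}{\vec a^{\,\sigma}}=\sum_{\vec y\in\ZZ_{\geq0}^N}\prod_i\kappa_{t_i}(y_i)\prod_eX_e^{y_1+\dots+y_{\sigma(e)}}.
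\end{equation}
In the same way, the left side of Eq.~\eqref{eq:main} is
\[
\sum_{z}\ \prod_{(j,i)\in E}\kappa_{h_{(j,i)}}\big(z(j,i)-z(j,i-1)\big)X_{(j,i)}^{z(j,i)},
\]
where $z:E\to\ZZ_{\geq0}$ is weakly increasing on each word and $z(j,0)=0$.

Counting the maps $E\to[x]$ that are strictly increasing on each word gives the polynomial identity
$\prod_j\binom{x}{k_j}=\sum_\sigma\binom xN$. At $x=-1$ it says that $\sum_\sigma(-1)^{M-N}=1$. Call $\sigma$
compatible with $z$ if $z(e)=y_1+\dots+y_{\sigma(e)}$ for some, necessarily unique, $\vec y\in\ZZ_{\geq0}^N$. Such
a $\sigma$ is a concatenation of arbitrary quasi-shuffles of the level sets of $z$. Applying the identity to each
level set, we find that $(-1)^{M-N}$ sums to $1$ over the compatible $\sigma$. So the left side of
Eq.~\eqref{eq:main} equals
\begin{equation}\label{eq:chambers}
\sum_\sigma(-1)^{M-N}\sum_{\vec y\in\ZZ_{\geq0}^N}f_\sigma(\vec y)\prod_eX_e^{y_1+\dots+y_{\sigma(e)}},
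\qquad f_\sigma(\vec y)=\prod_e\kappa_{h_e}\big(y(I_e)\big).
\end{equation}

A polynomial $f$ of one variable is a finite combination of the $\kappa_t$ with $t\geq1$. A finitely supported
function $f$ on $\ZZ_{\geq0}$ is a finite combination of the $\kappa_t$ with $t\leq0$. In both cases the
coefficient of $\kappa_t$ is
\[
(-1)^{t-1}\sum_y\mathsf A(t,y)f(-y).
\]
In the first case this is Newton interpolation, since $\kappa_t(-y)=(-1)^{t-1}\binom{y-1}{t-1}$. In the second it
is the expansion of $\sum_yf(y)X^y$ in powers of $1-X$.

The function $f_\sigma$ has finite support in the variables $y_i$, $i\in J$, and is polynomial in the others. So it
is a finite combination of the products $\prod_i\kappa_{t_i}(y_i)$ with $\vec t\in Z_\sigma$. We have
$\kappa_h(-y)=(-1)^{h-1}\mathsf B(h,y)$ if $h\geq1$, and also if $h,y\leq0$. Hence the coefficient of
$\prod_i\kappa_{t_i}(y_i)$ is $(-1)^{|\vec t\,|-N}(-1)^{|\vec h|-M}\coef$. Substituting in Eq.~\eqref{eq:chambers}
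and using Eq.~\eqref{eq:expand} gives Eq.~\eqref{eq:main} with $\lambda=-1$. The last assertion of the theorem is
part of Lemma~\ref{lem:gen}. \qed

\subsection{Proof of Theorem~\ref{thm:rank}}

{\bf Positivity.}
Write $\mathbf 1_S$ for the indicator vector of a set $S$. By Eq.~\eqref{eq:gen}, $c_1^\sigma$ is positive on the
translate by $(1,\dots,1)$ of the monoid generated by the vectors $(\mathbf 1_S,\mathbf 1_{\{i\}})$ with
$\emptyset\neq S\subset E_i$. By Eq.~\eqref{eq:gen0}, the same holds for $c_0^\sigma$ with $|S|=1$.

These vectors generate $\Lambda_1$ and $\Lambda_0$, respectively, as groups. Indeed, if $|E_i|\geq2$, their differences
give the unit vectors of $i$ and of all $e\in E_i$. Since $\sigma$ is reduced, $|E_i|\geq2$ for $i<N$, and
$E_N\subset E_{N-1}$ if $|E_N|=1$. This settles $\Lambda_1$. For a reduced shuffle, $E_i\cap E_{i+1}\neq\emptyset$ for
all $i<N$. So the bipartite graph of incidences $e\in E_i$ is connected, which settles $\Lambda_0$.

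A finitely generated monoid that generates a lattice contains all lattice points in a translate of the real cone that
it spans. We take the interior of this cone. On any subcone the germ is then nonzero.

\smallskip\noindent
{\bf Simplicity.}
By Cauchy's formula, Lemma~\ref{lem:simple} applies to $c_1^\sigma$ with $f_i=Y_i$. It applies to $c_0^\sigma$ with
$f_i=Y_i^0$, after setting one variable $x_{e_0}$ equal to $1$ and using the $h_e$, $e\neq e_0$, and the $t_i$ as
coordinates on $\Lambda_0$. In both cases we integrate over a torus on which one monomial of each $f_i$ dominates.
Thus the germ generates a simple module of dimension $|\chi(X)|$.

Given a closed formula, pass to a subcone on which the nonzero linear parts of all the $\ell_a$ have constant sign.
There each term has rank at most one. So the germ of a closed function lies in a sum of one-dimensional modules, and
cannot generate a simple module of higher dimension. It remains to compute $\chi(X)$.

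\smallskip\noindent
{\bf Weight zero.}
Here $X$ is the projective complement of the hyperplanes $x_e=0$ and $Y_i^0=0$. Up to sign, its Euler characteristic
is the beta invariant of the matroid of these forms \cite{OT}. A flow on $\Gamma_\sigma$ takes arbitrary values $x_e$
on the edges of $G_\sigma$, and then takes the value $-Y_i^0$ on the additional edge $\{i-1,i\}$. So the matroid is dual
to the cycle matroid of $\Gamma_\sigma$. Duality preserves $\beta$ for matroids with at least two elements \cite{Cr}.
Hence $|\chi(X)|=\beta(\Gamma_\sigma)$.

\smallskip\noindent
{\bf Nonzero weight.}
In the coordinates $\xi_e=1+x_e$, the variety $X$ is the complement in $\CC^E$ of the hypersurfaces $\xi_e=1$ and
$\prod_{e\in E_i}\xi_e=1$. By inclusion and exclusion,
\[
(-1)^M\chi(X)=\sum_{B\subset[N]}\sum_{S\subset E}(-1)^{|B|-|S|}\chi(V_{B,S}),\qquad
V_{B,S}=\Big\{\xi\in\CC^S\ \Big|\ \prod_{e\in E_i\cap S}\xi_e=1\text{ for }i\in B\Big\}.
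\]
If $B$ misses some $I_e$, the terms with and without $e$ in $S$ cancel, because $\chi(\CC)=1$. The other sets $B$
correspond bijectively to the $\tau\preceq\sigma$, through $\tau(e)=|B\cap[\sigma(e)]|$. For these, $V_{B,S}$ is the
group of $\CC^\times$-valued flows on the subgraph $S$ of $G_\tau$. It is a torus, with Euler characteristic $1$ if
$S$ is a forest and $0$ otherwise. The graph $G_\tau$ is connected and has $|B|+1$ vertices, so
$\sum_{S\text{ forest}}(-1)^{|B|-|S|}=\Tut(G_\tau;0,1)\geq0$. Hence $|\chi(X)|=\rho_1(\sigma)$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

Both ranks in Theorem~\ref{thm:rank} are at least one, since the germs are nonzero. For a shuffle we label the letters
by their positions.

(1) Suppose that $n\geq3$ and that $\sigma$ begins with a complete word of depth $k$. Then $Y_i^0=x_i+Y_{k+1}^0$ for
$i\leq k$. By Eq.~\eqref{eq:gen0}, $c_0^\sigma$ is $\prod_{i\leq k}\binom{t_i-1}{h_i-1}$ times the coefficient for
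the remaining words, with $t_{k+1}$ increased by $\sum_{i\leq k}(t_i-h_i)$. If the condition in (1) holds, we repeat
this until two words remain and apply \cite[Theorem 2.1]{GX}. The result is a product of binomial coefficients.

If the condition fails, then after some complete words, a word is interrupted while two others have not begun. So
there is a position $i\geq1$ such that $G_\sigma$ has an edge from $i$ to a vertex beyond $i+1$, an edge from $0$ to
$i+1$, and an edge from $0$ to a vertex beyond $i+1$. Contracting the intervals $\{0,\dots,i-1\}$ and
$\{i+2,\dots,N\}$ exhibits a minor $K_4$ of $\Gamma_\sigma$. By Brylawski's theorem \cite{Bry}, a graph with $\beta=1$
is series-parallel and has no such minor. Thus $\rho_0(\sigma)\geq2$.

(2) We use the standard facts that $\Tut(G;0,1)$ is nonnegative, is multiplicative over blocks, vanishes if $G$ has a
bridge, and equals $1$ for a cycle.

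Let $n\geq3$. Since $\rho_1(\sigma)\geq1$, some $G_\tau$ with $\tau\preceq\sigma$ has no bridge. Choose such a $\tau$
of least length. Each vertex other than the last has an edge going to the right. Otherwise its position would carry
only last letters and could be merged with the next one, which creates no bridge. So $G_\tau$ remains connected when
the vertex $0$ is removed. Contract a spanning tree of this subgraph. Contraction creates no bridges, and by the
deletion-contraction rule it does not increase $\Tut(\,\cdot\,;0,1)$. We are left with $n$ parallel edges and some
loops, for which the value is $n-1$. Hence $\rho_1(\sigma)\geq2$.

Let $n=2$. Then $G_\tau$ is a chain of cycles if the two words end at the same position, and has a bridge otherwise.
As $\sigma$ is reduced, its two last letters either share position $N$ or occupy the single positions $N-1,N$. In the
second case these two positions must be merged. All further mergers are along switches. Therefore
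\begin{equation}\label{eq:switch}
\rho_1(\sigma)=\#\{\text{sets of pairwise disjoint switches of }\sigma\}.
\end{equation}
For example, the alternating shuffle of length $N$ gives the $(N-1)$st Fibonacci number. If there is a switch, then
$\rho_1(\sigma)\geq2$. If there is none, cut $\sigma$ after every position that carries two letters. No $I_e$ crosses a
cut, so Eq.~\eqref{eq:gen} factors over the pieces. In each piece the single positions before $\mu$ belong to one word,
so one of the two words has exactly one letter in that piece. Each factor is then closed by Eq.~\eqref{eq:depthone}.

(3) For the listed depths, closedness follows from (1), (2) and the last assertion of Lemma~\ref{lem:gen}. For other
depths there is a reduced shuffle $\sigma_0$ of rank at least two. In weight zero, let its last four letters come from
words $j,j',j'',j$, where $j,j',j''$ are distinct and $k_j\geq2$. In nonzero weight, take any reduced shuffle if
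$n\geq3$, and one whose last four letters alternate if $n=2$.

Suppose that the sum over all shuffles is closed. On a subcone of the cone of $\sigma_0$, its germ lies in a sum of
one-dimensional modules. By Lemma~\ref{lem:simple}, each summand, reduced or not, has zero germ or generates a simple
module. Let $c'$ be the sum of the summands of rank at least two. Its germ lies both in a sum of one-dimensional
modules and in a sum of simple modules of higher dimension, so it is zero. But all summands are nonnegative, and that of
$\sigma_0$ is positive deep in the cone. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Assume $N>8$ and put $g=\lfloor(N-1)/4\rfloor$. We prove that $g\leq3d+1$, which gives $d\geq(N-8)/12$.

\smallskip\noindent
{\bf Step 1: specialization.}
We specialize the coefficient to
\[
f=\prod_{l=1}^g\Phi(\alpha_l,\alpha'_l,p_l,p'_l,p''_l)
\]
on the cone $0<\alpha_l<p_l$, $0<\alpha_l'<p_l'$, $p_l''>0$, where $\Phi$ is given by Eq.~\eqref{eq:Phi}. Label the
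letters by their positions, and set every index not mentioned below equal to $1$. We omit the subscript $l$ when
convenient.

For $n=3$, take
\begin{align*}
(t_{4l-2},t_{4l-1},t_{4l})&=(p+1,\ p''+1,\ p'+1),\\
(h_{4l-1},h_{4l},h_{4l+1})&=(\alpha+1,\ p+p'+p''-\alpha-\alpha'+1,\ \alpha'+1).
\end{align*}
In Eq.~\eqref{eq:gen0} the variables $x_i$ of all other letters may be set to zero. The $l$th group of factors becomes
\[
(x_{4l-1}+x_{4l})^p(x_{4l-1}+x_{4l}+x_{4l+1})^{p''}(x_{4l}+x_{4l+1})^{p'},
\]
and it contributes $\Phi$.

For $n=2$, take $(t_{4l-3},t_{4l-2},t_{4l-1})=(p,p''+1,p')$ and
\[
(h_{4l-3},h_{4l-2},h_{4l-1},h_{4l})=(p+1,\ p+p''-\alpha+1,\ p'+p''-\alpha'+1,\ p'+1),
\]
except that $h_1=p_1$. Then Eq.~\eqref{eq:gen} extracts the top coefficients in $x_{4l-3}$ and $x_{4l}$. With
$x=x_{4l-2}$ and $y=x_{4l-1}$, what remains is
\[
[x^{p+p''-\alpha}y^{p'+p''-\alpha'}]\,(1+x)^p(1+y)^{p'}(x+y+xy)^{p''}.
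\]
Inverting $x$ and $y$ shows that this is $\Phi$.

Both substitutions are affine, so in either case $f$ has a $d$-fold formula. It is a positive integer of at most
exponential growth. Hence Lemma~\ref{lem:symbol} applies, with $m=5g$.

\smallskip\noindent
{\bf Step 2: the equations for $z$.}
Let $x_l,y_l\in\overline K$ now denote the values of $z$ on the shifts $\alpha_l\mapsto\alpha_l-1$ and
$\alpha_l'\mapsto\alpha_l'-1$. By Eq.~\eqref{eq:Phi} and Lemma~\ref{lem:symbol}(1), the values of $z$ on the unit shifts
of $p,p',p''$ are $1+x$, $1+y$, $1+x+y$. Differentiating the polynomial in Eq.~\eqref{eq:Phi} gives
$\alpha\Phi=p\,\Phi(\alpha-1,p-1)+p''\,\Phi(\alpha-1,p''-1)$, where only the changed arguments are shown, and a similar
relation for $\alpha'$. Therefore
\begin{equation}\label{eq:crit}
\alpha=\frac{px}{1+x}+\frac{p''x}{1+x+y},\qquad \alpha'=\frac{p'y}{1+y}+\frac{p''y}{1+x+y}.
\end{equation}
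In particular the $5g$ elements $x_l,y_l,p_l,p_l',p_l''$ form a transcendence basis of $\overline K$ over $\CC$.
Put $\bar\alpha_l=p_lx_l/(1+x_l)$. Then $\bar\alpha_l,p_l,\alpha_l',p_l',p_l''$ form another one.

\smallskip\noindent
{\bf Step 3: separation of two scales.}
Choose a $\CC$-embedding of $\overline K$ in the field of Puiseux series in $\delta$ over $\overline K$ that fixes
$x_l,y_l,p_l$ and multiplies $p_l',p_l''$ by $\delta$. For nonzero $\psi\in\overline K((\eta))$, take the lowest term in
$\eta$, and then the lowest term in $\delta$ of the image of its coefficient. This defines a valuation with values in
$\ZZ\times\QQ$ and a multiplicative leading coefficient $\lc\psi\in\overline K^\times$. By Eq.~\eqref{eq:crit}, the
elements $\alpha_l,p_l$ have value $(0,0)$ and leading coefficients $\bar\alpha_l,p_l$. The elements
$\alpha_l',p_l',p_l''$ have value $(0,1)$ and are their own leading coefficients.

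Let $\cV$ be the complex vector space in Lemma~\ref{lem:symbol}(2). Its dimension is at most $5g+d$. For each value,
the leading coefficients of the elements of $\cV$ with that value form, together with zero, a complex vector space.
The dimensions of these spaces add up to $\dim\cV$. So there are $\bar u_1,\dots,\bar u_d\in\overline K$ such that every
leading coefficient of an element of $\cV$ lies in one of
\[
\cV_1=\operatorname{span}_\CC(\bar\alpha_l,p_l,\bar u_j),\qquad
\cV_2=\operatorname{span}_\CC(\alpha_l',p_l',p_l'',\bar u_j).
\]
Since $\lc y_l=y_l$, Lemma~\ref{lem:symbol}(2) now has the following consequence. For all $s$ in a sublattice of
$\ZZ^g$ of rank at least $g-1$, the monomial $\prod_ly_l^{s_l}$ is a product of integer powers of nonzero elements of
$\cV_1\cup\cV_2$.

\smallskip\noindent
{\bf Step 4: mixed derivatives.}
With respect to the second transcendence basis, let $D_l=\partial/\partial\bar\alpha_l$ and
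$D_l'=\partial/\partial\alpha_l'$. These are commuting derivations of $\overline K$. For $\psi\neq0$, let $\Hs(\psi)$ be
the bilinear form on $\overline K^g$ with matrix
\[
D_a\Big(\frac{D_b'\psi}{\psi}\Big)=\frac{D_aD_b'\psi}{\psi}-\frac{D_a\psi\,D'_b\psi}{\psi^2}.
\]
It takes products to sums. Let $W$ be the common kernel of the $d$ linear forms $(D_a\bar u_j)_a$, and let $W'$ be that
of the forms $(D'_b\bar u_j)_b$. For $\psi\in\cV_1\cup\cV_2$, the second term above vanishes on $W\times W'$, and the
first is a combination of the $d$ matrices $(D_aD_b'\bar u_j)$. By Step 3, the restrictions of
$\Hs(y_1),\dots,\Hs(y_g)$ to $W\times W'$ thus span a space of dimension at most $d+1$.

The element $y_l$ is algebraic over the five basis elements with subscript $l$. So only the $(l,l)$ entry of $\Hs(y_l)$
can be nonzero. To see that it is nonzero, put $A=y/(1+y)$ and $B=y/(1+x+y)$, so that $\alpha'=p'A+p''B$. Since $D'x=0$,
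\[
\frac{D'y}{y}=\frac1Q,\qquad Q=p'A(1-A)+p''B(1-B).
\]
From $D\alpha'=0$ we get $p'DA+p''DB=0$, and then $DQ=2p'(B-A)DA$. Here $A\neq B$ because $x\neq0$. If $DA=0$, then
$DB=0$, so $Dy=Dx=0$, contradicting $D\bar\alpha=1$. Hence $DQ\neq0$, as required.

Both $W$ and $W'$ have codimension at most $d$. So some $g-d$ coordinate functions are linearly independent on $W$, and
at most $d$ coordinate functions vanish on $W'$. It follows that at least $g-2d$ of the restricted forms $\Hs(y_l)$ are
linearly independent. Thus $g-2d\leq d+1$. \qed

\section{Appendix: a closed formula for the extended shuffle product}

This section is independent of the others. Let $\cH_\ZZ$ be the rational vector space with basis $1$ and the symbols
$[\vec r\,]$, $\vec r\in\ZZ^k$, $k\geq1$. Let $D$ be the operator that lowers the first index by one; it is bijective in
each positive depth. The extended shuffle product of \cite[Section 2]{GHXZ} has unit $1$ and adds depths. For this
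product $D$ is a derivation, and
\begin{equation}\label{eq:ext}
[0,\vec r\,']\sha[\vec s\,]=[0,\vec r\,'\sha\vec s\,],\qquad
[\vec r\,]\sha[0,\vec s\,']=[0,\vec r\sha\vec s\,']\quad\text{if }r_1>0.
\end{equation}
For $j=1,2$ and integers $m,t,g$, define
\[
\gamma_j(m,t,g)=\begin{cases}\binom{t-1}{t-m},&g\geq1,\\[3pt]
(-1)^{t-m}\binom{-m}{-t},&g\leq0,\ j=1,\\[3pt] 0,&g\leq0,\ j=2.\end{cases}
\]
Let $\sigma$ be a shuffle of two integer vectors $\vec r,\vec s$, and let $\vec t\in\ZZ^M$. Let $h_i$ be the index at
position $i$, let $j(i)$ be its word, and let $H_i,T_i$ be the partial sums of $\vec h,\vec t$. Put $m_i=h_i$ if $i=1$ or
$j(i)=j(i-1)$, and $m_i=H_i-T_{i-1}$ otherwise. If the other word has a letter after position $i$, let $h'_i$ be the index
of the first such letter and put $\gamma(i)=\gamma_{j(i)}(m_i,t_i,h_i'+H_i-T_i)$. If it has none, put
$\gamma(i)=\delta_{t_i,m_i}$.

\begin{theorem}
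For all integer vectors $\vec r$ and $\vec s$,
\[
[\vec r\,]\sha[\vec s\,]=\sum_{\sigma\text{ a shuffle}}\ \sum_{\vec t\in\ZZ^M}\Big(\prod_{i=1}^M\gamma(i)\Big)[\vec t\,].
\]
\end{theorem}

Note that $t_i-m_i$ is $t_i-h_i$ or $T_i-H_i$. So the factors $\binom{t_i-1}{t_i-m_i}$ are the two kinds of binomial
coefficients in \cite{GX}.

\begin{proof}
Fix the tails $\vec r\,'$ and $\vec s\,'$. Since $D$ is a derivation, the linear map
\[
U^{-r}V^{-s}W^{-t}\longmapsto D^{-t}\big([r,\vec r\,']\sha[s,\vec s\,']\big)
\]
is well defined on $\QQ[U^{\pm1},V^{\pm1},W^{\pm1}]/(W-U-V)$. As a function of $V$, the fraction $(W-V)^{-r}V^{-s}$ is the
sum of its principal parts at $V=0$ and $V=W$ and its polynomial part at infinity. Computing these by the binomial series
gives the finite expansion
\[
U^{-r}V^{-s}=\sum_{t+g=r+s}W^{-t}\big(\gamma_1(r,t,g)V^{-g}+\gamma_2(s,t,g)U^{-g}\big).
\]
The second summand occurs only for $g\geq1$. So Eq.~\eqref{eq:ext} applies and yields
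\[
[r,\vec r\,']\sha[s,\vec s\,']=\sum_{t+g=r+s}\Big(\gamma_1(r,t,g)\big[t,\vec r\,'\sha[g,\vec s\,']\big]
+\gamma_2(s,t,g)\big[t,[g,\vec r\,']\sha\vec s\,'\big]\Big).
\]
Iterate this until one word is exhausted. The successive choices form a shuffle. The sum of all indices is preserved, so
after step $i$ the first remaining index of the other word is $h_i'+H_i-T_i$. Hence the index used at step $i$ is $m_i$,
and that step contributes $\gamma(i)$. Once one word is exhausted, the rest of the other is copied, which gives the factors
$\delta_{t_i,m_i}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} D.~M. Bradley, A $q$-analog of Euler's decomposition formula for the double zeta function,
arXiv:math/0502002.

\bibitem{Bry} T.~H. Brylawski, A combinatorial model for series-parallel networks,
\emph{Trans. Amer. Math. Soc.} {\bf 154} (1971), 1--22.

\bibitem{CEM1} J. Castillo Medina, K. Ebrahimi-Fard and D. Manchon, On Euler's decomposition formula for $q$MZVs,
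arXiv:1309.2759.

\bibitem{CEM2} J. Castillo Medina, K. Ebrahimi-Fard and D. Manchon, Unfolding the double shuffle structure of
$q$-multiple zeta values, arXiv:1310.1330.

\bibitem{Cr} H.~H. Crapo, A higher invariant for matroids, \emph{J. Combin. Theory} {\bf 2} (1967), 406--417.

\bibitem{GHXZ} L. Guo, W. Hu, H. Xiang and B. Zhang, Extended shuffle product for multiple zeta values,
arXiv:2411.08536.

\bibitem{GK} L. Guo and W. Keigher, Baxter algebras and shuffle products, \emph{Adv. Math.} {\bf 150} (2000), 117--149.

\bibitem{GX} L. Guo and B. Xie, Explicit double shuffle relations and a generalization of Euler's decomposition formula,
arXiv:0808.2618.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values,
\emph{Compos. Math.} {\bf 142} (2006), 307--338.

\bibitem{Ka} M.~M. Kapranov, A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map,
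\emph{Math. Ann.} {\bf 290} (1991), 277--285.

\bibitem{Ki} K. Kitamura, Exponential generating functions of multiple polylogarithms at arbitrary integer indices,
arXiv:2611.26063.

\bibitem{KS} N. Komiyama and T. Shinohara, Shuffle product for multiple zeta functions, arXiv:2503.03351.

\bibitem{LQ} Z. Li and C. Qin, Shuffle product formulas of multiple zeta values, arXiv:1603.05786.

\bibitem{LS} F. Loeser and C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions
multiformes, \emph{Comment. Math. Helv.} {\bf 66} (1991), 458--503.

\bibitem{MT} S.-J. Matsubara-Heo and S. Telen, Twisted cohomology and likelihood ideals, arXiv:2301.13579.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements and Hypergeometric Integrals}, MSJ Memoirs {\bf 9},
Math. Soc. Japan, 2001.

\bibitem{WZ} H.~S. Wilf and D. Zeilberger, An algorithmic proof theory for hypergeometric (ordinary and ``$q$'')
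multisum/integral identities, \emph{Invent. Math.} {\bf 108} (1992), 575--633.

\end{thebibliography}

\end{document}
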